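# A short proof of the classification theorem for diffeological principal bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnot and Watts proved that Milnor's space $BG$, with a natural diffeology, classifies D-numerable principal $G$-bundles over Hausdorff, second-countable, smoothly paracompact diffeological spaces. We give a short proof that needs none of these hypotheses on the base. Homotopy invariance comes from a scalar differential equation, and uniqueness of classifying maps from five straight-line homotopies.

## 1. Introduction

Let $G$ be a diffeological group, and let $EG\to BG$ be Milnor's bundle [Mi] with the diffeology of Magnot and Watts [MW]. Write $[X,BG]$ for the set of smooth homotopy classes of smooth maps $X\to BG$. Write $\mathcal B_G(X)$ for the set of isomorphism classes of D-numerable principal $G$-bundles over $X$.

**Theorem.** *The bundle $EG\to BG$ is D-numerable. For every diffeological space $X$, the map*
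$$[X,BG]\longrightarrow\mathcal B_G(X),\qquad [f]\longmapsto[f^*EG],$$
*is a bijection, natural in $X$.*

### Previous results

The classification theorem of Magnot and Watts [MW, Theorem 3.6] is this bijection for Hausdorff, second-countable, smoothly paracompact $X$. For $EG\to BG$ itself they prove only a weak form of D-numerability.

Christensen and Wu [CW, Theorem 5.10] prove the classification for all $X$, using a diffeology on $BG$ with fewer plots. Magnot [Ma] proves it for a spherical variant of the join, quoting homotopy invariance from [CW].

These proofs adapt the topological argument of [Hu, tD], which has two laborious steps.

* **Homotopy invariance.** Given a bundle over $X\times\mathbb R$, one subdivides $[0,1]$ and glues trivialisations to find open sets $U\subset X$ such that the bundle is trivial over $U\times[0,1]$. One then constructs a subordinate partition of unity on $X$, and finally slides $X\times\{0\}$ to $X\times\{1\}$. In [MW, Lemmas 3.8–3.11] this uses the hypotheses on $X$. In [CW] it uses a smooth functional that detects whether a nonnegative function has a zero in $[0,1]$, constructed in an appendix.
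* **Uniqueness of classifying maps.** One moves the coordinates of the join into the even or odd positions by an infinite concatenation of homotopies. Smoothness must then be checked at the accumulation time (see Remark 2).

### What is new

We replace both steps.

1. **Homotopy invariance (Proposition 2).** We move along the homotopy at speed $\rho$, where $\rho$ runs through the partition of unity that the bundle already has. Such a motion cannot leave $\{\rho>0\}$, so a single chart lifts it. Of the old argument only the sliding remains. There is no subdivision, gluing of trivialisations, refinement of covers, new partition of unity or zero-detecting functional.
2. **Uniqueness (Proposition 5).** The first half of the mass of a point of the join lies in positions no later than its last third. Doubling the positions of the last third therefore causes no collision with the first half. This replaces each infinite concatenation by two straight segments.

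To my knowledge these two arguments are new. So are the D-numerability of the Magnot–Watts bundle and its classifying property over arbitrary bases.

The remaining ideas are classical. Sliding one chart at a time goes back to Steenrod [St, §11]. The cut-off in Lemma 3 is a variant of Dold's [D]. The formula in Lemma 4 and the interpolation between even and odd positions are in [Hu, tD]. Proofs of homotopy invariance by parallel transport are also well known [IZ, 8.34], [FL, Appendix], but they require a connection. Our differential equation involves only the time coordinate, so $G$ is arbitrary.

Beyond the elementary language of diffeology, we use only the following textbook fact [Ha, Chapters II and V].

> **(ODE)** Let $W\subset\mathbb R^k$ be open and let $v:W\times\mathbb R\to\mathbb R$ be smooth and bounded. Then $y'=v(w,y)$, $y(0)=c$ has a unique solution on $\mathbb R$, and $y(1)$ is a smooth function of $(w,c)$.

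## 2. Conventions

Topological terms refer to the D-topology. Smooth maps are continuous, and smoothness can be checked on an open cover. A smooth homotopy from $f_0$ to $f_1$ is a smooth map $H:X\times\mathbb R\to Y$ with $H(\cdot,0)=f_0$ and $H(\cdot,1)=f_1$. Smooth homotopy is an equivalence relation.

Put $\mathbb N=\{1,2,\dots\}$. Fix a smooth nondecreasing function $\lambda:\mathbb R\to[0,1]$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Groups act on the right, and a *$G$-map* is a smooth equivariant map.

Let $\pi:P\to X$ be smooth, with a smooth action of $G$ on $P$ preserving the fibres. A *chart* $(U,\sigma,\gamma)$ consists of an open set $U\subset X$, a smooth section $\sigma:U\to P$ and a $G$-map $\gamma:\pi^{-1}U\to G$ such that
$$p=\sigma(\pi p)\,\gamma(p)\qquad\text{for all }p\in\pi^{-1}U.$$
This is the same as an equivariant trivialisation $(\pi,\gamma):\pi^{-1}U\cong U\times G$.

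We call $P$ a *bundle* if charts cover $X$. It is *D-numerable* if there are a locally finite family of charts $(U_i,\sigma_i,\gamma_i)_{i\in\mathbb N}$ and smooth functions $\rho_i:X\to[0,1]$ with $\operatorname{supp}\rho_i\subset U_i$ and $\sum_i\rho_i=1$. These data pull back along smooth maps, so pullbacks of D-numerable bundles are D-numerable.

These are exactly the D-numerable principal bundles of [MW, Definition 2.17], with the left action there converted by $pg=g^{-1}\cdot p$. Indeed, charts give equivariant local trivialisations along every plot, as [MW] requires. Conversely, every smooth local section $\sigma$ of a principal bundle in their sense gives a chart: in a trivialisation along a plot, $\gamma$ is a quotient of two smooth $G$-valued functions.

**Lemma 1.** *Let $P\to X$ and $E\to B$ be bundles. Every $G$-map $\Phi:P\to E$ covers a smooth map $f:X\to B$, and $P\cong f^*E$.*

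*Proof.* Fibres are orbits, so $f$ is well defined. On a chart of $P$ it equals $\pi\Phi\sigma$, so it is smooth. In charts over a common open set, the $G$-map $P\to f^*E$, $p\mapsto(\pi p,\Phi p)$, has the form $(x,g)\mapsto(x,c(x)g)$ with $c$ smooth. It has the smooth inverse $(x,g)\mapsto(x,c(x)^{-1}g)$. ∎

## 3. Homotopy invariance

**Proposition 2.** *Let $E\to B$ be a D-numerable bundle and let $f_0,f_1:X\to B$ be smoothly homotopic. Then $f_0^*E\cong f_1^*E$.*

*Proof.* Let $H$ be a homotopy from $f_0$ to $f_1$. Replacing $H(x,y)$ by $H(x,\lambda(y))$, we may assume that $H(x,y)=f_1(x)$ for $y\ge1$. List the given charts and functions of $E$ as a sequence $(U_n,\sigma_n,\gamma_n,\rho_n)_{n\ge1}$ in which **each occurs infinitely often**.

*Moving in the base.* Define functions $0=u_0\le u_1\le u_2\le\cdots$ on $X$ by $u_n(x)=y(1)$, where
$$y'=\rho_n\big(H(x,y)\big),\qquad y(0)=u_{n-1}(x).\tag{1}$$
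Applying (ODE) along each plot of $X$ shows inductively that $u_n$ is smooth. Put $h_n(x)=H(x,u_n(x))$, so that $h_0=f_0$. We claim:

* **(a)** If $h_n(x)\ne h_{n-1}(x)$, then $\rho_n$ is positive at both of these points.
* **(b)** For every $x$, we have $u_n(x)\to\infty$.

Claim (a) follows from uniqueness: a solution of (1) that meets a zero of the right-hand side is constant.

For (b), suppose that $u_n(x)$ increases to a finite limit $c$. Some member $\rho$ of the partition of unity is positive at $H(x,c)$. Choose $\varepsilon>0$ such that $\rho(H(x,y))\ge\varepsilon$ for $y\in[c-\varepsilon,c]$. For all large $n$, the solution of (1) stays in this interval between times $0$ and $1$. Hence $u_n(x)-u_{n-1}(x)\ge\varepsilon$ for each of the infinitely many large $n$ with $\rho_n=\rho$. This contradicts convergence.

*Lifting.* Let $P=f_0^*E$, and let $\Phi_0:P\to E$ be the projection, which covers $h_0$. Given a $G$-map $\Phi_{n-1}:P\to E$ covering $h_{n-1}$, define, for $p\in P$ over $x$,
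$$\Phi_n(p)=\begin{cases}\sigma_n(h_n(x))\,\gamma_n(\Phi_{n-1}(p))&\text{if }h_{n-1}(x)\in U_n,\\[2pt] \Phi_{n-1}(p)&\text{if }h_{n-1}(x)\notin\operatorname{supp}\rho_n.\end{cases}$$
The two conditions define an open cover of $P$. By (a), we have $h_n(x)\in U_n$ in the first case and $h_n(x)=h_{n-1}(x)$ in the second. Whenever $h_n(x)=h_{n-1}(x)$, either formula gives $\Phi_{n-1}(p)$. So the formulas agree on the overlap, and $\Phi_n$ is a $G$-map covering $h_n$.

By (b), the open sets $X_N=\{u_N>1\}$ cover $X$. On $X_N$ we have $h_n=f_1$ for all $n\ge N$, and therefore $\Phi_n=\Phi_N$ over $X_N$ for all $n\ge N$. The eventual value of $\Phi_n$ is thus a $G$-map $P\to E$ covering $f_1$. By Lemma 1, $P\cong f_1^*E$. ∎

## 4. Milnor's join

We recall [MW, Definitions 3.1 and 3.2]. A point of $EG$ is a sequence $e=(t_ig_i)_{i\in\mathbb N}$, whose $i$-th *slot* has a *weight* $t_i\ge0$ and a *label* $g_i\in G$. Only finitely many weights are nonzero, they sum to $1$, and the label of a slot of weight zero is forgotten. A parametrisation of $EG$ is a plot if it can locally be written with all weights and all labels smooth.

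The action $(t_ig_i)g=(t_i\,g_ig)$ is smooth, and $BG=EG/G$ has the quotient diffeology. The weights and their partial sums
$$S_0=0,\qquad S_i=t_1+\dots+t_i$$
are smooth functions on both $EG$ and $BG$.

**Lemma 3.** *The map $EG\to BG$ is a D-numerable bundle. Its partition of unity $(a_i)$ can be chosen so that $a_i=0$ wherever $t_i=0$ or $S_{i-1}\ge\frac12$.*

*Proof.* Over the open set $V_i=\{t_i>0,\ S_{i-1}<\frac23\}\subset BG$, put
$$\gamma_i(e)=g_i,\qquad\sigma_i(\pi e)=e\,g_i^{-1}.$$
These maps are well defined. They are smooth because plots of $EG$ and $BG$ are locally represented by smooth weights and labels. So they form a chart.

The open sets $\{S_n>\frac23\}$ cover $BG$, and the $n$-th of them meets $V_i$ only if $i\le n$. So the family $(V_i)$ is locally finite. The smooth function
$$w_i=\lambda(t_i-3^{-i})\,\lambda(\tfrac12-S_{i-1})$$
has support in the closed set $\{t_i\ge3^{-i},\ S_{i-1}\le\frac12\}\subset V_i$.

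Since $\sum_i3^{-i}=\frac12<1$, at each point there is a first $i$ with $t_i>3^{-i}$. For this $i$ we have $S_{i-1}\le\sum_{j<i}3^{-j}<\frac12$, so $w_i>0$. Hence the $V_i$ cover $BG$, and we may take $a_i=w_i/\sum_jw_j$. ∎

**Lemma 4.** *Every D-numerable bundle $P\to X$ admits a $G$-map to $EG$.*

*Proof.* Let $\Phi(p)$ have weight $\rho_i(\pi p)$ in slot $i$, with label $\gamma_i(p)$ when this weight is nonzero. Then $\Phi$ is equivariant.

Given $x\in X$, let $I$ be the finite set of indices $i$ with $x\in\operatorname{supp}\rho_i$. By local finiteness,
$$\bigcap_{i\in I}U_i\ \setminus\ \bigcup_{i\notin I}\operatorname{supp}\rho_i$$
is an open neighbourhood of $x$. Over it, $\Phi$ can be written with the smooth labels $\gamma_i$ for $i\in I$ and the constant label $1$ for $i\notin I$. So $\Phi$ is smooth. ∎

**Proposition 5.** *Let $G$ act smoothly on $P$. Any two $G$-maps $\Phi,\Psi:P\to EG$ are joined by a chain of five smooth equivariant homotopies.*

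*Proof.* Call two $G$-maps into $EG$ with the same domain *adjacent*, written $\sim$, if locally along every plot they can be written as $(t_ig_i)$ and $(t_i'g_i)$ with the same smooth labels. Adjacent maps are joined by the homotopy
$$\Big(\big((1-\lambda(s))\,t_i+\lambda(s)\,t_i'\big)\,g_i\Big)_{i\in\mathbb N},\qquad s\in\mathbb R.$$
This is well defined, because each label of nonzero weight is determined by one of the two maps. The formula shows that it is smooth and equivariant.

Adjacency is preserved by precomposition with a $G$-map. We also have the following criterion.

> $(\ast)$ Two $G$-maps are adjacent if, on each member of some open cover, they put their weight in two disjoint sets of slots.

Indeed, take the label of each slot from the map that uses it, and the label $1$ if neither does.

Now take $a_i$ from Lemma 3, and put
$$b_i=\lambda(3S_i-2)-\lambda(3S_{i-1}-2).$$
Like the $a_i$, the functions $b_i$ are smooth and nonnegative, vanish where $t_i=0$, and sum to $1$ (the sum telescopes). So we can define $G$-maps $A,T_0,T_1:EG\to EG$ as follows. For $e=(t_ig_i)$:

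* $A(e)$ has $a_ig_i$ in slot $i$;
* $T_k(e)$ has $b_ig_i$ in slot $2i+k$, and weight zero in all other slots.

Clearly $\mathrm{id}\sim A$. To see that $A\sim T_k$, consider the open sets
$$O_m=\{S_{m-1}<\tfrac23,\ S_m>\tfrac12\},\qquad m\in\mathbb N.$$
They cover $EG$: at a given point, take the least $m$ with $S_m>\frac12$. On $O_m$ we have $a_i=0$ for $i>m$, since then $S_{i-1}>\frac12$. We also have $b_i=0$ for $i<m$, since then $S_i<\frac23$. So on $O_m$ the map $A$ uses only slots $\le m$, while $T_k$ uses only slots $\ge2m$. By $(\ast)$, $A\sim T_k$.

Finally, $T_0\Phi$ uses only even slots and $T_1\Psi$ only odd slots. Therefore
$$\Phi\ \sim\ A\Phi\ \sim\ T_0\Phi\ \sim\ T_1\Psi\ \sim\ A\Psi\ \sim\ \Psi.\qquad∎$$

## 5. Proof of the Theorem

By Lemma 3, the bundle $EG\to BG$ is D-numerable, and hence so are its pullbacks. By Proposition 2, the map $[f]\mapsto[f^*EG]$ is well defined. It is natural because $(f\varphi)^*EG\cong\varphi^*f^*EG$ for every smooth $\varphi:Y\to X$.

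It is surjective by Lemmas 4 and 1.

For injectivity, suppose that a bundle $P\to X$ is isomorphic to both $f_0^*EG$ and $f_1^*EG$. Composing these isomorphisms with the projections to $EG$ gives $G$-maps $P\to EG$ covering $f_0$ and $f_1$. Proposition 5 joins them by five equivariant homotopies $P\times\mathbb R\to EG$. By Lemma 1, applied to the bundle $P\times\mathbb R\to X\times\mathbb R$, each of these covers a smooth homotopy $X\times\mathbb R\to BG$. Hence $[f_0]=[f_1]$. ∎

Restricting to Hausdorff, second-countable, smoothly paracompact $X$ gives [MW, Theorem 3.6].

## 6. Two remarks

Neither remark is used above.

**Remark 1 (the Christensen–Wu model).** Let $E'G\to B'G$ be the model of [CW]. It has the same underlying sets, but its plots must locally use only finitely many slots. The action and all the maps constructed in Section 4 respect this condition, so the same proof gives the Theorem for $B'G$. (Christensen and Wu allow uncountable covers in the definition of D-numerability. This gives the same bundles, by [CW, Lemmas 4.2 and 4.3].)

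By Lemma 1, the identity map $B'G\to BG$ pulls $EG$ back to $E'G$. It therefore induces a bijection $[X,B'G]\to[X,BG]$ for every $X$. By the Yoneda lemma, it is a smooth homotopy equivalence between the two models.

**Remark 2 (the infinite concatenation).** Proposition 5 also repairs a point in the proof of [MW, Proposition 3.16]. The homotopy $F'$ constructed there from a $G$-map $f$ equals $f$ at time $1$. At certain times $\tau_n\uparrow1$, it carries entry $n+1$ of $f$ in slot $n+2$. Such a homotopy need not be smooth.

For example, let $G=\{\pm1\}$ be discrete. For $i\ge2$, choose nonnegative bump functions $t_i$ on $\mathbb R$ with disjoint supports and $t_i(1/i)>0$. Take them so small that $t_1=1-\sum_{i\ge2}t_i$ is smooth and positive. Let $f:\mathbb R\times G\to EG$ have weights $t_i(x)$ and labels $(-1)^ig$.

For $g=1$, slot $n+2$ of $F'$ has positive weight at both $(x,\tau)=(\frac1{n+1},\tau_n)$ and $(\frac1{n+2},1)$, with opposite labels. Both points tend to $(0,1)$. But if $F'$ were smooth, then along the plot $(x,v)\mapsto(x,1-v^2)$ all labels could be taken constant on a single ball about the origin. This is a contradiction.

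The statement of [MW, Proposition 3.16] is nevertheless correct, by Proposition 5.
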